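\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\M}{\mathcal{B}}
\newcommand{\ul}{\underline}
\newcommand{\homo}{\underline{\mathcal{H}om}_*}
\newcommand{\Map}{\underline{\mathcal{RH}om}_*}
\newcommand{\homw}{\underline{\mathcal{HOM}}_*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On a universal property of butterflies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Noohi's theorem that the derived
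mapping groupoid between two crossed-modules is naturally equivalent
to the groupoid of butterflies (Theorem \ref{T:main}). The butterfly
attached to a morphism is characterized by a universal property.
Fullness, faithfulness, essential surjectivity and naturality are
all read off from this one property.
\end{abstract}

\maketitle

\section{Introduction}

Strict morphisms of crossed-modules are too few to account for all
maps between the corresponding homotopy 2-types. To obtain all maps
from $\bbH=[H_2\to H_1]$ to $\bbG=[G_2\to G_1]$, one pulls $\bbH$
back along a surjection $F_1\to H_1$ from a free group, and takes
strict morphisms from the resulting crossed-module $\bbF$ to $\bbG$.
These form the derived mapping groupoid. Noohi
\cite[Theorem 8.4]{No} found a description of it that involves no
choices. He showed that there is an equivalence
$$\Omega\colon \Map(\bbH,\bbG)\to \M(\bbH,\bbG),$$
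natural up to a natural homotopy, with the groupoid of
{\em butterflies}. A butterfly is an extension $E$ of $H_1$ by $G_2$
with two further maps $H_2\to E\to G_1$.

We give a simpler proof of this result ({\bf Theorem \ref{T:main}}).
The idea is to study the lifts $F_1\to E$ of the surjection
$F_1\to H_1$. Each lift determines a strict morphism $\bbF\to\bbG$,
its {\em type}, and $\Omega(P)$ is the universal butterfly with a lift
of type $P$ ({\bf Proposition \ref{P:universal}}). It follows that the
transformations $Q\Rightarrow P$ and the morphisms
$\Omega(Q)\to\Omega(P)$ are two descriptions of one set, namely the
set of lifts of type $Q$ for $\Omega(P)$. Freeness of $F_1$ serves
only to ensure that lifts exist.

\vspace{0.1in}\noindent{\bf Earlier proofs.}
The proof in \cite{No} rests on a theory of generalized semi-direct
products and pushouts of crossed-modules \cite[\S7]{No}. It recasts
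a butterfly as a crossed-module $[H_2\times G_2\to E]$ and obtains
exactness from the homotopy groups of a pushout. Three separate
arguments follow. Fullness is proved by constructing a crossed
homomorphism modulo a central subgroup and lifting it, faithfulness by
an argument with $\pi_2$, and essential surjectivity by cofibrancy.
Dungan \cite{Du} follows the pushout route for crossed complexes.
The proof below uses no auxiliary crossed-module
$[H_2\times G_2\to E]$, no homotopy groups and no model structure.
Its only preliminary is Lemma \ref{L:key}, which is applied once in
each direction. We also verify naturality, which is left implicit in
\cite{No}.

The other approaches reach the derived mapping groupoid indirectly.
The cocycle dictionary of \cite[\S9.2]{No}, and the theorem of
Aldrovandi and Noohi \cite{AN} over an arbitrary site, compare
butterflies with monoidal functors. One must then compare monoidal
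functors with the derived mapping groupoid
\cite[Proposition 8.1]{Notes}. Abbad, Mantovani, Metere and Vitale
\cite{AMMV} work in a semi-abelian setting. They construct the
bicategory of butterflies and show that it is a bicategory of
fractions. Both \cite{AN} and \cite{AMMV} cover more ground than we do.
For Noohi's theorem itself, we need no 2-cocycles, monoidal functors,
composition of butterflies or calculus of fractions.

\vspace{0.1in}\noindent{\bf Borrowed ideas.}
Building an extension from a free presentation of its quotient is
classical; see Turing \cite{Tu}, Eilenberg and Mac Lane \cite{EM}, and
Brown and Porter \cite{BP}. The quotient group we use is of this kind,
and is an instance of \cite[Definition 7.1]{No}. The formulas
\eqref{E:split} are those of the split butterfly in \cite[\S9.5]{No},
where it is also observed that two splittings differ by a
transformation; see also \cite{AMMV}. Our contribution is the two-way
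Lemma \ref{L:key} and the reduction of the whole theorem to the
universal property.

\vspace{0.1in}\noindent{\bf Organization of the paper.}
Sections \ref{S:Notation} and \ref{S:Review} contain conventions and
definitions. The equivalence is proved in Sections \ref{S:Group} and
\ref{S:Main}, and its naturality in Section \ref{S:Natural}. Section
\ref{S:Weak} is not needed for the theorem. It supplies the
translation into the language of weak morphisms.

\section{Notation and terminology}\label{S:Notation}

We keep the notation of \cite{No}. Actions are on the right and are
written as exponents. For two elements of the same group,
$a^b=b^{-1}ab$. We regard $K$ and $G$ as subgroups of $K\ltimes G$, so
that each element is uniquely a product $x\alpha$ with $x\in K$ and
$\alpha\in G$. Juxtaposition of maps means composition. A dot means
pointwise product: $(s\cdot\theta)(x)=s(x)\theta(x)$.

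\section{Quick review of crossed-modules and mapping groupoids}
\label{S:Review}

A {\bf crossed-module} $\bbG=[G_2\to G_1]$ consists of a group
homomorphism $\partial\colon G_2\to G_1$, written
$\alpha\mapsto\ul{\alpha}$, and an action of $G_1$ on $G_2$ by
automorphisms, such that for $\alpha,\beta\in G_2$ and $g\in G_1$:
\begin{itemize}
 \item[$\mathbf{CM1.}$] $\alpha^{\ul{\beta}}=\alpha^{\beta}$;
 \item[$\mathbf{CM2.}$] $\ul{\alpha^g}=\ul{\alpha}^{\,g}$.
\end{itemize}
A {\em strict morphism} $P\colon\bbF\to\bbG$ is a pair of homomorphisms
$p_i\colon F_i\to G_i$ with $\ul{p_2(\gamma)}=p_1(\ul{\gamma})$ and
$p_2(\gamma^x)=p_2(\gamma)^{p_1(x)}$ for $\gamma\in F_2$ and $x\in F_1$.

\begin{defn}
Let $P,Q\colon\bbF\to\bbG$ be strict morphisms. A (pointed)
{\em transformation} $\theta\colon Q\Rightarrow P$ is a map
$\theta\colon F_1\to G_2$ such that for $x,y\in F_1$ and $\gamma\in F_2$:
\begin{itemize}
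 \item[$\mathbf{T0.}$] $\theta(xy)=\theta(x)^{p_1(y)}\theta(y)$;
 \item[$\mathbf{T1.}$] $q_1(x)=p_1(x)\,\ul{\theta(x)}$;
 \item[$\mathbf{T2.}$] $q_2(\gamma)=p_2(\gamma)\,\theta(\ul{\gamma})$.
\end{itemize}
Its composite with $\eta\colon R\Rightarrow Q$ is $\theta\cdot\eta$.
Strict morphisms and transformations form a groupoid $\homo(\bbF,\bbG)$.
\end{defn}

A strict morphism $U\colon\bbF\to\bbH$ is a {\em trivial fibration} if
$u_1$ is surjective and
$(\partial,u_2)\colon F_2\to F_1\times_{H_1}H_2$ is bijective. In this
case $u_2$ is surjective, and $\partial$ maps $\Ker u_2$ bijectively
onto $\Ker u_1$. Any surjective homomorphism $F_1\to H_1$ gives a
trivial fibration by setting $F_2=F_1\times_{H_1}H_2$.

\begin{defn}[{\cite[Definition 6.6]{No}}]\label{D:derived}
Choose a trivial fibration $\bbF\to\bbH$ with $F_1$ free. The
{\em derived mapping groupoid} is $\Map(\bbH,\bbG):=\homo(\bbF,\bbG)$.
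\end{defn}

\section{A lemma from group theory}\label{S:Group}

Let $\bbF$ and $\bbG$ be crossed-modules. Let $S$ be a group containing
$G_2$ as a normal subgroup, and let $\rho\colon S\to G_1$ be a
homomorphism such that
\begin{equation}\label{E:wing}
 \rho(\alpha)=\ul{\alpha},\qquad \alpha^e=\alpha^{\rho(e)}
 \qquad(\alpha\in G_2,\ e\in S).
\end{equation}
In particular, $\Ker\rho$ centralizes $G_2$.

\begin{lem}\label{L:key}
Let $s\colon F_1\to S$ be a homomorphism, and let $k\colon F_2\to S$
and $p\colon F_2\to G_2$ be maps of sets such that
$$s(\ul{\gamma})=k(\gamma)\,p(\gamma)\qquad(\gamma\in F_2).$$
Then $p$ and $\rho s$ form a strict morphism $\bbF\to\bbG$ if and only
if $k$ is a homomorphism into $\Ker\rho$ satisfying
$k(\gamma^x)=k(\gamma)^{s(x)}$ for all $\gamma\in F_2$ and $x\in F_1$.
\end{lem}

\begin{proof}
Applying $\rho$, we see that $\rho s(\ul{\gamma})=\ul{p(\gamma)}$ if
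and only if $\rho k(\gamma)=1$. So we may assume that both hold for
all $\gamma$. Then the values of $k$ commute with those of $p$.
Evaluating $s$ on $\ul{\gamma\delta}=\ul{\gamma}\,\ul{\delta}$ and on
$\ul{\gamma^x}=\ul{\gamma}^{\,x}$ gives
\begin{align*}
 k(\gamma\delta)\;p(\gamma\delta)
    &=k(\gamma)k(\delta)\;p(\gamma)p(\delta),\\
 k(\gamma^x)\;p(\gamma^x)&=k(\gamma)^{s(x)}\;p(\gamma)^{\rho s(x)}.
\end{align*}
In each line, the $k$-parts of the two sides agree if and only if the
$p$-parts do.
\end{proof}

\section{Butterflies and their lifts}\label{S:Main}

\begin{defn}[{\cite[Definition 8.1]{No}}]
A {\em butterfly} from $\bbH$ to $\bbG$ is a diagram of groups
$$\xymatrix@C=10pt@R=6pt@M=6pt{
  H_2\ar[rd]^{\kappa}\ar[dd] & & G_2\ar[ld]_{\iota}\ar[dd]\\
   & E\ar[ld]^{\sigma}\ar[rd]_{\rho} & \\
  H_1 & & G_1}$$
in which $\iota$ is injective (we treat it as an inclusion), and:
\begin{itemize}
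 \item[$\mathbf{B1.}$] $\sigma$ is surjective with kernel $G_2$;
 \item[$\mathbf{B2.}$] $\rho$ satisfies \eqref{E:wing};
 \item[$\mathbf{B3.}$] $\sigma\kappa(\beta)=\ul{\beta}$,
   $\rho\kappa(\beta)=1$ and
   $\kappa(\beta)^e=\kappa(\beta^{\sigma(e)})$, for $\beta\in H_2$ and
   $e\in E$.
\end{itemize}
A {\em morphism} of butterflies is a homomorphism $E\to E'$ that is the
identity on $G_2$ and commutes with $\sigma$, $\rho$ and $\kappa$. It is
bijective by $\mathbf{B1}$ and the five lemma. So butterflies form a
groupoid $\M(\bbH,\bbG)$.
\end{defn}

For the rest of this section, fix a trivial fibration
$U\colon\bbF\to\bbH$. The group $F_1$ need not be free.

\begin{defn}
A {\em lift} for a butterfly $E$ is a homomorphism $s\colon F_1\to E$
with $\sigma s=u_1$. Its {\em type} is the pair $P=(p_2,p_1)$ defined by
\begin{equation}\label{E:type}
 p_1=\rho s,\qquad s(\ul{\gamma})=\kappa(u_2\gamma)\,p_2(\gamma).
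\end{equation}
\end{defn}

Here $p_2(\gamma)$ lies in $G_2$, because $\sigma$ sends both
$s(\ul{\gamma})$ and $\kappa(u_2\gamma)$ to $u_1(\ul{\gamma})$. By
$\mathbf{B3}$ and Lemma \ref{L:key} with $k=\kappa u_2$, the type is a
strict morphism $\bbF\to\bbG$. A morphism of butterflies preserves
\eqref{E:type}, so it takes a lift to a lift of the same type.

\begin{prop}\label{P:universal}
For each strict morphism $P\colon\bbF\to\bbG$ there is a butterfly
$\Omega(P)$ with a lift $s_P$ of type $P$ such that, for every butterfly
$E$, the map
$$\Hom(\Omega(P),E)\to\{\text{lifts of type $P$ for $E$}\},
   \qquad f\mapsto fs_P,$$
is a bijection.
\end{prop}

\begin{proof}
Let $S=F_1\ltimes G_2$, with $F_1$ acting through $p_1$, and put
\begin{equation}\label{E:split}
 \sigma(x\alpha)=u_1(x),\qquad \rho(x\alpha)=p_1(x)\,\ul{\alpha},\qquad
 k(\gamma)=\ul{\gamma}\;p_2(\gamma)^{-1}.
\end{equation}
The map $\rho$ is a homomorphism by $\mathbf{CM2}$, and it satisfies
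\eqref{E:wing} by $\mathbf{CM1}$. By Lemma \ref{L:key}, with $s$ the
inclusion, $k\colon F_2\to\Ker\rho$ is an $F_1$-equivariant homomorphism.
Since $\Ker\rho$ centralizes $G_2$, we have
\begin{equation}\label{E:conj}
 k(\gamma)^{x\alpha}=k(\gamma^x).
\end{equation}
Hence $N:=k(\Ker u_2)$ is normal in $S$. Set $\Omega(P):=S/N$.

The projection $S\to F_1$ sends $k(\gamma)$ to $\ul{\gamma}$, so it maps
$N$ bijectively onto $\Ker u_1$. Thus $\Ker\sigma=N\times G_2$.
It follows that $G_2$ embeds in $S/N$, and that $\sigma$ and $\rho$
descend to maps satisfying $\mathbf{B1}$ and $\mathbf{B2}$. The map $k$
descends to $\kappa\colon H_2=F_2/\Ker u_2\to S/N$. This satisfies
$\mathbf{B3}$, by $\sigma k(\gamma)=\ul{u_2\gamma}$, $\rho k=1$ and
\eqref{E:conj}. The natural map $s_P\colon F_1\to S/N$ is a lift, and
its type is $P$ by \eqref{E:split}.

Now let $t$ be a lift of type $P$ for $E$. A morphism $f$ with $fs_P=t$
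must be induced by
$$S\to E,\qquad x\alpha\mapsto t(x)\alpha.$$
This map is a homomorphism, since $\alpha^{t(x)}=\alpha^{p_1(x)}$. It
is the identity on $G_2$ and commutes with $\sigma$ and $\rho$. By
\eqref{E:type} it sends $k(\gamma)$ to $\kappa(u_2\gamma)$. So it kills
$N$ and does induce a morphism of butterflies.
\end{proof}

\begin{thm}\label{T:main}
The assignment $P\mapsto\Omega(P)$ extends to a fully faithful functor
$\homo(\bbF,\bbG)\to\M(\bbH,\bbG)$, whose essential image consists of the
butterflies that admit a lift. When $F_1$ is free, it is an equivalence
of groupoids
$$\Omega\colon\Map(\bbH,\bbG)\to\M(\bbH,\bbG),$$
natural in $\bbH$ and $\bbG$ up to a natural homotopy.
\end{thm}

\begin{proof}
A map of sets $t\colon F_1\to\Omega(P)$ with $\sigma t=u_1$ is uniquely
of the form $t=s_P\cdot\theta$, with $\theta\colon F_1\to G_2$ arbitrary.
By $\mathbf{B2}$ and \eqref{E:type},
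\begin{align*}
 t(x)t(y)&=s_P(xy)\;\theta(x)^{p_1(y)}\theta(y),\\
 \rho t(x)&=p_1(x)\,\ul{\theta(x)},\\
 t(\ul{\gamma})&=\kappa(u_2\gamma)\;p_2(\gamma)\,\theta(\ul{\gamma}).
\end{align*}
So $\mathbf{T0}$ says that $t$ is a homomorphism, and $\mathbf{T1}$ and
$\mathbf{T2}$ say that its type is $Q$. Together with Proposition
\ref{P:universal}, this gives bijections
$$\{\theta\colon Q\Rightarrow P\}\;\cong\;
  \{\text{lifts of type $Q$ for $\Omega(P)$}\}\;\cong\;
  \Hom(\Omega(Q),\Omega(P)).$$
Call the composite $\theta\mapsto\Omega(\theta)$. It is characterized by
\begin{equation}\label{E:arrow}
 \Omega(\theta)\,s_Q=s_P\cdot\theta.
\end{equation}
It preserves identities. It also preserves composition: for
$\eta\colon R\Rightarrow Q$ we have
$\Omega(\theta)\Omega(\eta)s_R=\Omega(\theta)(s_Q\cdot\eta)
=s_P\cdot\theta\cdot\eta$. Hence $\Omega$ is a fully faithful functor.

By Proposition \ref{P:universal}, a butterfly is isomorphic to some
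$\Omega(P)$ exactly when it has a lift. If $F_1$ is free, every
butterfly has one, because $\sigma$ is surjective. Naturality is
Proposition \ref{P:natural} below.
\end{proof}

\begin{rem}
Our functor is canonically isomorphic to Noohi's. His butterfly is the
quotient of $F_1\ltimes(H_2\times G_2)$ that identifies $\ul{\gamma}$
with $(u_2\gamma,p_2\gamma)$. So the map from $F_1$ to it is a lift of
type $P$, and Proposition \ref{P:universal} identifies it with
$\Omega(P)$. The morphism he attaches to $\theta$ sends $x$ to
$x\theta(x)$, which is \eqref{E:arrow}.
\end{rem}

\begin{rem}
For $U=\id$, the theorem identifies strict morphisms with split
butterflies \cite[\S9.5]{No}. For $H_2=1$ and $F_1$ free, it gives
Dedecker's theorem \cite[\S13]{No}.
\end{rem}

\section{Naturality of the equivalence}\label{S:Natural}

Let $A\colon\bbH'\to\bbH$ and $C\colon\bbG\to\bbG'$ be strict morphisms.
Let $U\colon\bbF\to\bbH$ and $U'\colon\bbF'\to\bbH'$ be as in Definition
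\ref{D:derived}. To state naturality, we first recall the functors
that $(A,C)$ induces on the two sides. We write $T$ for both.

\subsection{The induced functors}

Since $F_1'$ is free, we can choose a homomorphism
$\tilde a_1\colon F_1'\to F_1$ with $u_1\tilde a_1=a_1u_1'$. As $F_2$ is
a fiber product, this extends uniquely to $\tilde A\colon\bbF'\to\bbF$
with $U\tilde A=AU'$. On derived mapping groupoids, $TP=CP\tilde A$ and
$T\theta=c_2\theta\tilde a_1$. Any other choice has the form
$\tilde a_1\cdot\ul{\lambda}$ for a unique
$\lambda\colon F_1'\to\Ker u_2$. The two resulting functors are
identified by the transformations $c_2p_2\lambda$.

On butterflies, $T=A^*C_*$ is given by push forward and pull back of
extensions, as in \cite[\S10.2]{No}. The push forward is
$$C_*E=(E\ltimes G_2')/\{\alpha\,c_2(\alpha)^{-1}\mid\alpha\in G_2\}.$$
This is the construction of Proposition \ref{P:universal}, applied to the
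trivial fibration $[G_2\to E]\to[1\to H_1]$ and the strict morphism
$(c_2,c_1\rho)$. So it satisfies $\mathbf{B1}$ and $\mathbf{B2}$, and
comes with $j\colon E\to C_*E$ such that $\sigma j=\sigma$,
$\rho j=c_1\rho$ and $j|_{G_2}=c_2$. Its map from $H_2$ is $j\kappa$.
This satisfies $\mathbf{B3}$, because $C_*E=j(E)G_2'$ and
$j\kappa(H_2)\subseteq\Ker\rho$ centralizes $G_2'$.

The pull back is $A^*E=H_1'\times_{H_1}E$, with structure maps
$$(h,e)\mapsto h,\qquad (h,e)\mapsto\rho(e),\qquad
  \alpha\mapsto(1,\alpha),\qquad
  \beta\mapsto(\ul{\beta},\kappa a_2\beta).$$
The axioms hold componentwise. In both constructions a morphism of
butterflies acts on the coordinate in $E$.

\subsection{The natural homotopy}

\begin{prop}\label{P:natural}
There are canonical isomorphisms $\omega_P\colon\Omega(TP)\to T\Omega(P)$,
natural in $P$. They are compatible with change of $\tilde A$, and with
identities and composition of pairs $(A,C)$. In other words, $\Omega$ is
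pseudo-natural in $\bbH$ and $\bbG$.
\end{prop}

\begin{proof}
A lift $s$ of type $P$ for $E$ gives the lift $Ts:=(u_1',js\tilde a_1)$
for $TE$. Its type is $TP$, since $\rho js\tilde a_1=c_1p_1\tilde a_1$ and
$$js\tilde a_1(\ul{\gamma})
   =j\kappa(a_2u_2'\gamma)\;c_2p_2\tilde a_2(\gamma)$$
by \eqref{E:type}. From the definition, $T(fs)=(Tf)(Ts)$ for a morphism
$f$, and $T(s\cdot\theta)=Ts\cdot T\theta$.

Let $\omega_P$ be the unique morphism taking $s_{TP}$ to $Ts_P$. By
Proposition \ref{P:universal}, each required identity can be tested on
the universal lift.

For $\theta\colon Q\Rightarrow P$, both $\omega_P\circ\Omega(T\theta)$ and
$T\Omega(\theta)\circ\omega_Q$ take $s_{TQ}$ to $Ts_P\cdot T\theta$. So
$\omega$ is natural.

Replacing $\tilde a_1$ by $\tilde a_1\cdot\ul{\lambda}$ replaces $Ts_P$ by
$Ts_P\cdot c_2p_2\lambda$, by \eqref{E:type}. So it replaces $\omega_P$ by
$\omega_P\circ\Omega(c_2p_2\lambda)$, as required.

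Let $T'$ come from a further pair $(A',C')$, and let $T''$ come from
$(AA',C'C)$ with the choice $\tilde A\tilde A'$. The usual identification
$T'TE\cong T''E$ of iterated push forwards and pull backs sends
$(h',j(h,j(e)))$ to $(h',j(e))$, hence $T'Ts$ to $T''s$. Under this
identification, both $T'(\omega_P)\circ\omega'_{TP}$ and $\omega''_P$ take
$s_{T''P}$ to $T''s_P$, so they agree. Finally, if $A$, $\tilde A$ and $C$
are identities, the identification $e\mapsto(\sigma(e),j(e))$ of
$\Omega(P)$ with $T\Omega(P)$ takes $s_P$ to $Ts_P$, so it is $\omega_P$.
\end{proof}

Taking $A$ and $C$ to be identities and $U'$ arbitrary shows that
$\Omega$ does not depend on the choice of $\bbF$, up to canonical
isomorphism.

\section{Derived morphisms vs.\ weak morphisms}\label{S:Weak}

A crossed-module $\bbG$ can be viewed as a strict monoidal groupoid, its
2-group. The objects are the elements of $G_1$, the arrows are
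$(g,\alpha)\colon g\to g\ul{\alpha}$, and $\otimes$ is the product of
$G_1\ltimes G_2$. A {\em weak morphism} is a monoidal functor that
preserves the unit strictly. Weak morphisms and monoidal transformations
form a groupoid $\homw(\bbH,\bbG)$.

Strict morphisms are the strict monoidal functors. Conditions
$\mathbf{T0}$--$\mathbf{T2}$ say that the arrows $(p_1(x),\theta(x))$
form a monoidal natural isomorphism from $P$ to $Q$, and we identify
$\theta$ with its inverse. Thus $\homo$ is a full subgroupoid of $\homw$.

To read his theorem as a statement about weak morphisms, Noohi quotes
\cite[Proposition 8.1]{Notes}. For completeness we include a direct
argument. The group appearing in it is the homotopy fiber product used in
\cite{AN}.

\begin{prop}
Let $U\colon\bbF\to\bbH$ be a trivial fibration with $F_1$ free. Then
both functors
$$\homw(\bbH,\bbG)\xrightarrow{U^*}\homw(\bbF,\bbG)
   \hookleftarrow\homo(\bbF,\bbG)$$
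are equivalences. Consequently $\homw(\bbH,\bbG)\simeq\M(\bbH,\bbG)$.
\end{prop}

\begin{proof}
The strict monoidal functor $U$ is fully faithful and surjective on
objects. So it has a monoidal quasi-inverse preserving the unit, and
$U^*$ is an equivalence.

Let $\Phi\colon\bbF\to\bbG$ be a weak morphism, with structure arrows
$\phi_{x,y}\colon\Phi(xy)\to\Phi(x)\Phi(y)$. Consider the pairs $(x,a)$,
where $x\in F_1$ and $a$ is an arrow with source $\Phi(x)$, and put
$$(x,a)(y,b)=\big(xy,(a\otimes b)\circ\phi_{x,y}\big).$$
The axioms of a monoidal functor make this product associative, with unit
$(1,\id)$. It is a group law, because $a\otimes b=\phi_{x,x^{-1}}^{-1}$
can be solved for $b$ in the group of arrows. Since $F_1$ is free, the
projection onto $F_1$ has a homomorphic section $x\mapsto(x,a_x)$. Then
$a_{xy}=(a_x\otimes a_y)\circ\phi_{x,y}$, so transporting $\Phi$ along the
$a_x$ gives an isomorphic strict monoidal functor. Hence the inclusion is
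an equivalence. The last assertion follows from Theorem \ref{T:main}.
\end{proof}

\end{document}
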